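\documentclass[reqno,11pt]{amsart}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\1}{\mathbf 1}
\newcommand{\e}{\mathrm e}
\newcommand{\im}{\mathrm i}
\newcommand{\eps}{\varepsilon}
\newcommand{\tO}{\widetilde O}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\step}[1]{\smallskip\noindent\textbf{#1}}

\title[Laplacian perfect state transfer]{Laplacian perfect state transfer on
regular graphs of polynomial size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
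For every $D\ge2$ we construct a connected regular simple graph with at most
$D^C$ vertices that has perfect state transfer between two vertices at
distance $D$, where $C$ is an absolute constant. State transfer refers to the
Laplacian, for which the known examples have exponential size. We start from a
weighted path and replace its middle vertex by many copies, forming a frame. If
the weight of the middle edges is shared equally among the copies, the spectrum
splits into that of the path and a Dirichlet part. Unequal partitions of the
weight couple the two parts. We choose these partitions, and the edges between
the copies, so that all eigenvalues seen from the end vertices become integers
in prescribed residue classes.

By regularity, the same graphs serve for the signless Laplacian, the standard
Laplacian and the adjacency matrix. We also show that Laplacian perfect state
transfer at distance $D$ requires $\Omega(D^3/\log^2D)$ vertices and
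$\Omega(D^5/\log^4D)$ edges. The optimal exponent remains open.
\end{abstract}

\maketitle

\section{Introduction}

In 2003 Bose~\cite{Bos03} proposed to move a quantum state along a chain of
spins by letting the chain evolve freely. Soon afterwards Christandl, Datta,
Ekert and Landahl~\cite{CDEL04} found networks with equal couplings in which
the state arrives without loss over any given distance. These networks grow
exponentially with the distance. The question of how small they can be goes
back to Godsil~\cite{God11}. An account of it is given
in~\cite[Section~2]{CG24}, and~\cite{God12} surveys the subject.

A graph has \emph{perfect state transfer} from $u$ to $v$ if the unitary group
generated by a chosen operator carries the indicator function of $u$ to a
multiple of that of $v$. Both the graph and the operator matter. We work with
the Laplacian, and we construct regular graphs, for three reasons.
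\begin{itemize}
\item The Laplacian describes a single excitation in a uniformly coupled
Heisenberg network, which is the model of~\cite{Bos03}.
\item On a regular graph the usual operators are affine functions of each
other, so one construction serves for all of them.
\item The Laplacian carries a constraint that the adjacency matrix of an
irregular graph does not. On a graph with $n$ vertices, every vertex sees the
eigenvalue $0$ with weight exactly $1/n$. Arithmetic conditions on the spectral
data therefore become conditions on the size of the graph.
\end{itemize}

The hypercube has perfect state transfer at distance $D$ and has $2^D$ vertices.
For the adjacency matrix, Kay~\cite{Kay18} obtained smaller examples, still of
exponential size, by modifying equitable partitions, and Coutinho and
Guo~\cite[Section~2.2]{CG24} asked for a family of polynomial size.
Coutinho~\cite{Cou19} proved lower bounds on the number of edges that are cubic
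in $D$ for the adjacency matrix and quadratic for the Laplacian.

The closest earlier work on the Laplacian is that of Osborne and
Houck~\cite{OH26}. They construct graphs with $\Theta(D^5)$ edges that have
\emph{peak} state transfer, a relaxation in which the amplitude may stay below
$1$. For \emph{perfect} transfer across the diameter they prove an exponential
lower bound under an almost equitable partition
hypothesis~\cite[Theorem~4.9]{OH26}. To our knowledge, no family of
subexponential size with Laplacian perfect state transfer was known, regular or
not.

\begin{table}[h]
\centering
\begin{tabular}{l|c|c}
 & transfer & number of edges\\ \hline
hypercube & perfect & $D\,2^{D-1}$\\
Osborne and Houck~\cite{OH26} & peak & $\Theta(D^5)$\\
Theorem~\ref{thm:main} (regular graphs) & perfect & $D^{O(1)}$\\
Theorem~\ref{thm:lower} (every graph) & perfect & $\Omega(D^5/\log^4D)$
\end{tabular}
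\medskip
\caption{The cost of Laplacian state transfer at distance $D$.}
\end{table}

In this article we show that polynomial size suffices, for every distance and
within the class of regular graphs (Theorem~\ref{thm:main}). We do not
determine the exponent, and the one given by our proof is large.

Our construction resembles the frame construction of Fabila-Carrasco, Lled\'o and
Post~\cite{FLP22}. They glue copies of a building block along a set of vertices.
The spectrum then splits into that of the block, carried by functions repeated
on every copy, and a Dirichlet part~\cite[Proposition~4.5]{FLP22}. The spectrum
does not record how the copies are grouped by a partition, and this gives their
isospectral graphs. We use a similar splitting to design a spectrum. Edges
between the copies do not affect the repeated functions, so the Dirichlet part
is at our disposal. We then let two vertices distribute their weight over the
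copies by different partitions. This couples the Dirichlet part to the block,
and it moves the eigenvalues of the block without shortening any distance.

Several other ingredients are classical. Prescribing the even and the odd
eigenvalues is the usual way to design weighted spin chains~\cite{KS05}. The
polynomial equation in Subsection~\ref{subsec:poles} is that of pole assignment
in control theory~\cite{Kuc93}. Embedding a lattice in $\Z^n$ by resolving the
identity into dual vectors is the method of eutactic stars~\cite{CS89}, and
symmetric integer matrices with given eigenvalues were studied by
Estes~\cite{Est92}. We need versions with polynomial bounds and prove them here.

\subsection*{Structure of the article}
Section~\ref{sec:graphs} fixes notation and parameters.
Section~\ref{sec:example} shows the mechanism on six vertices. In
Section~\ref{sec:frames} we define the frame graphs and compute the relevant
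part of their spectrum. In Section~\ref{sec:main} we prescribe this spectrum and
prove the main theorem. Section~\ref{sec:lower} contains the lower bound, and
Section~\ref{sec:concl} compares the method with earlier ones. A rounding lemma
is proved in Appendix~\ref{app}.

\section{Graphs, Laplacians and state transfer}\label{sec:graphs}

\subsection{Perfect state transfer}
Graphs are finite, simple and unweighted, except in Section~\ref{sec:example}.
The Laplacian is $(Lf)(x)=\sum_{x'\sim x}(f(x)-f(x'))$. We write $\delta_u$ for
the indicator function of a vertex $u$, and $\1$ for the all-ones vector.

\begin{definition}[perfect state transfer]
A graph has \emph{Laplacian perfect state transfer} between vertices $u\ne v$
at time $s>0$ if $\e^{\im sL}\delta_u$ is a multiple of $\delta_v$. Pairing with
$\1$ shows that then $\e^{\im sL}\delta_u=\delta_v$. The \emph{support} of $u$
is the set of eigenvalues whose eigenspace is not orthogonal to $\delta_u$.
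\end{definition}

The following facts are known, see~\cite{CL15}. We include the short proofs.

\begin{proposition}[state transfer and eigenvalues]\label{prp:pst}
\leavevmode
\begin{enumerate}
\item Let $\gamma>0$. Suppose that $\delta_u+\delta_v$ is a sum of
eigenfunctions with eigenvalues in $2\gamma\Z$, and $\delta_u-\delta_v$ a sum of
eigenfunctions with eigenvalues in $\gamma+2\gamma\Z$. Then there is perfect
state transfer between $u$ and $v$ at time $\pi/\gamma$.
\item If there is perfect state transfer between $u$ and $v$, then the support
of $u$ consists of integers.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) The operator $\e^{\im\pi L/\gamma}$ fixes the first function and changes the
sign of the second.

(2) The matrix $\e^{\im sL}$ is symmetric and unitary, so it also maps
$\delta_v$ to $\delta_u$. Hence $\e^{2\im sL}\delta_u=\delta_u$, and the support
lies in $(\pi/s)\Z$. The support is the set of roots of the minimal polynomial
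of $L$ on the cyclic subspace of $\delta_u$. This polynomial is rational, so the
sum of the support is a positive rational number. Thus $\pi/s$ is rational, and
the support consists of rational algebraic integers.
\end{proof}

\subsection{Graphs built from cells}
We describe our graphs through equitable partitions, as is customary in this
subject~\cite{B+12,Kay18}.

\begin{lemma}[regular graphs with given cells]\label{lem:cells}
Let $M$ be a positive integer. Consider finitely many disjoint finite sets,
called \emph{cells}, and integers $0\le m(X,Y)\le|Y|$ for distinct cells $X,Y$,
with $|X|\,m(X,Y)=|Y|\,m(Y,X)$. Put $m(X)=\sum_{Y\ne X}m(X,Y)$. Suppose that,
for every $X$,
\[
0\le M-m(X)<|X|\qquad\text{and}\qquad |X|\,(M-m(X))\ \text{is even}.
\]
Then there is an $M$-regular graph in which each vertex of $X$ has exactly
$m(X,Y)$ neighbours in $Y$. Its Laplacian acts on functions constant on cells by
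\[
(Lf)(X)=\sum_{Y\ne X}m(X,Y)\bigl(f(X)-f(Y)\bigr).
\]
\end{lemma}
\begin{proof}
For each unordered pair of cells, order $Y$ cyclically and join the vertices of
$X$, one after another, to the next $m(X,Y)$ vertices of $Y$. Every vertex of
$Y$ is used $m(Y,X)$ times. Inside $X$ place a circulant graph of degree
$M-m(X)$. These inner edges do not act on functions constant on cells.
\end{proof}

\subsection{Parameters}\label{subsec:par}
Let $C_0$ be a large absolute constant, and let $d$ be sufficiently large in
terms of $C_0$. Let $J$ be the power of two with $d^{C_0}\le J<2d^{C_0}$. We may
assume $J\le2^d$.

We write $a\lesssim b$, or $a=\tO(b)$, if $|a|\le d^c\,b$ for an absolute
constant $c$ that does not depend on $C_0$. Only finitely many such estimates
occur. We can therefore take $C_0$ so large that a factor $J^{-1/8}$ outweighs
all the powers of $d$ that appear.

Choose a power of two $K$ with $d^{11}\le K<4d^{11}$ such that
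$\kappa:=K+2d-3$ is not divisible by $5$. There are two candidates, and they are
incongruent modulo $5$, so this is possible. Put
\[
t=J/K,\qquad n_0=K/4.
\]
The numbers $t/4$ and $J/(2K^2)$ are integers. Take powers $3^a$ and $5^b$ in
$[J^{1/4},5J^{1/4}]$. By the Chinese remainder theorem there is an integer $M$
with
\begin{equation}\label{eq:M}
M\equiv-1\pmod 4,\qquad 3^a\mid M,\qquad 5^b\mid 1+\kappa M,\qquad
|M-3J|\le100J^{1/2}.
\end{equation}
In particular, each of $M$ and $1+\kappa M$ is a product of two integers of size
$\tO(J^{3/4})$. Our graphs will have degree $M$, and the transfer distance will
be $2d$.

\section{A motivating example}\label{sec:example}

In this section edges carry weights. Take four copies of a path with three
vertices and glue them along their end vertices $u$ and $v$. This is a frame in
the sense of~\cite{FLP22}. Call the middle vertices $x_1,\dots,x_4$, and give
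every edge weight $2$.

Functions that are even under the exchange of $u$ and $v$ and constant on the
$x_i$ give the eigenvalues $0$ and $12$. The function $\delta_u-\delta_v$ has
eigenvalue $8$. Transfer at time $s$ would require $\e^{12\im s}=1$ and
$\e^{8\im s}=-1$, which is impossible.

Now let $u$ and $v$ distribute their total weight $8$ over $x_1,\dots,x_4$ as
\[
8=3+1+2+2\qquad\text{and}\qquad 8=1+3+2+2,
\]
respectively, and join $x_1$ to $x_2$ by an edge of weight $2$. The even
functions above do not notice the change. But $\delta_u-\delta_v$ is now coupled
to the function $\delta_{x_1}-\delta_{x_2}$, which vanishes at $u$ and $v$. On
their span the Laplacian has the matrix
\[
\begin{pmatrix}8&-2\\-2&8\end{pmatrix},
\]
with eigenvalues $6$ and $10$. By Proposition~\ref{prp:pst}\,(1) there is perfect
state transfer at time $\pi/2$. The distance between $u$ and $v$ is unchanged.

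\begin{remark}[what remains to be done]
We placed a Dirichlet mode next to an unsuitable eigenvalue and split it into two
suitable ones. For a long path this must be done for all eigenvalues at once,
even and odd, although they are in general irrational. The weights must also be
non-negative integers of polynomial size, so that Lemma~\ref{lem:cells} turns the
result into a small regular graph.
\end{remark}

\section{Frames with unequal partitions and their spectra}\label{sec:frames}

\subsection{The building block}
The building block is a symmetric weighted path with $2d$ edges. We describe its
even part ($\eps=+$) and its odd part ($\eps=-$) on one half, with vertices
$0,\dots,d$. Vertex $j$ has the forward rate $b_j$ and the backward rate $c_j$,
where
\begin{equation}\label{eq:rates}
b_0=M,\quad b_1=2J,\quad c_1=1,\qquad b_j=c_j=J\quad(2\le j\le d-1),\qquad
c_d=\begin{cases}2t,&\eps=+,\\0,&\eps=-,\end{cases}
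\end{equation}
and $c_0=b_d=0$. The following matrix is half the Laplacian of the block,
written in terms of differences along the edges.

\begin{definition}[polynomials of the building block]
Let $H=H_\eps$ be the tridiagonal $d\times d$ matrix with
\[
2H_{jj}=b_{j-1}+c_j,\qquad 2H_{j,j+1}=-b_j,\qquad 2H_{j+1,j}=-c_j.
\]
Let $p_j$ be the characteristic polynomial of its leading $j\times j$ block, with
$p_0=1$. Put
\[
p=p_d,\qquad q=\frac{2K^2}{J}\,(xp_{d-1}-p_d).
\]
We write $p_\eps$ and $q_\eps$ for these two polynomials when the sign matters.
\end{definition}

The three-term recurrence reads
\begin{equation}\label{eq:rec}
p_{j+1}=(x-H_{j+1,j+1})\,p_j-\tfrac14b_jc_j\,p_{j-1}.
\end{equation}
The numbers $H_{jj}$ are even integers, and for $1\le j\le d-1$ the numbers
$\frac14b_jc_j$ are even powers of two in the sense that each is $2^i$ with
$i\ge1$. Hence $p_j\in\Z[x]$ and $p\equiv x^d\pmod2$. Moreover
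$q=K^2(1+c_d/J)\,p_{d-1}+\frac12K^2J\,p_{d-2}$ lies in $\Z[x]$. If $e_d$ denotes
the last unit vector, Cramer's rule gives
\begin{equation}\label{eq:qp}
\frac qp=\frac{2K}{t}\,\ip{e_d}{(x-H)^{-1}He_d}.
\end{equation}

\begin{lemma}[spectrum of the building block]\label{lem:block}
The roots of $p$ are real numbers $0<\theta_1<\dots<\theta_d<2J$. Consecutive
terms of this chain of inequalities differ by at least $J/(20d^2)$. Moreover,
\[
\frac qp=\sum_{i=1}^d\frac{h_i}{x-\theta_i}
\qquad\text{with}\quad h_i>0,\quad J^{-1}\lesssim h_i\lesssim1.
\]
\end{lemma}
\begin{proof}
A diagonal similarity turns $2H$ into the symmetric tridiagonal matrix
$\widetilde H$ with diagonal $(M+1,3J,2J,\dots,2J,J+c_d)$ and off-diagonal
$-(\sqrt{2J},J,\dots,J)$.

Replace the first diagonal entry by $3J$, the last one by $J$, and the first
off-diagonal entry by $0$. This changes $\widetilde H$ by at most
$101J^{1/2}+\sqrt{2J}+2t\le J/(180d^2)$ in norm. The new matrix has the
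eigenvalues $2J(1-\cos\vartheta)$ with
\[
\vartheta=\frac{2\pi}3\qquad\text{and}\qquad
\vartheta=\frac{(2k-1)\pi}{2(d-1)}\quad(1\le k\le d-1).
\]
The eigenvectors for the second family have the entries
$\cos((d-j+\frac12)\vartheta)$ for $2\le j\le d$. Since $3(2k-1)-4(d-1)$ is odd,
these $d$ angles, together with $0$ and $\pi$, are at least $\pi/(6d)$ apart.
For $0\le\vartheta<\vartheta'\le\pi$ we have
\[
2\cos\vartheta-2\cos\vartheta'\ge4\sin^2\tfrac12(\vartheta'-\vartheta)
\ge4(\vartheta'-\vartheta)^2/\pi^2.
\]
So the eigenvalues of the new matrix, together with $0$ and $4J$, are at least
$J/(9d^2)$ apart. Weyl's inequality gives the first two assertions.

Let $\psi$ be a unit eigenvector of $\widetilde H$ for $2\theta_i\in(0,4J)$. The
last row gives $|\psi_{d-1}|\le3|\psi_d|$. Rows $3,\dots,d-1$ read
$\psi_{j-1}+\psi_{j+1}=2\cos\vartheta\,\psi_j$ with $\vartheta$ real. Since
$|\sin l\vartheta/\sin\vartheta|\le l$, we get $|\psi_j|\le4d|\psi_d|$ for
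$j\ge2$. The second row gives $\sqrt{2J}\,|\psi_1|\le3J|\psi_2|+J|\psi_3|$.
Therefore $1\lesssim J\psi_d^2$. By~\eqref{eq:qp} we have
$h_i=2K^2J^{-1}\theta_i\psi_d^2$, and the bounds on $h_i$ follow.
\end{proof}

\begin{lemma}[arithmetic of the building block]\label{lem:ideal}
There are odd positive integers $\nu',\nu''\lesssim J^{3/4}$ with the following
property. Let $\rho_1,\dots,\rho_{4d^3+2}$ be even integers with
$\nu'\mid\rho_1$ and $\nu''\mid\rho_2$. Then $\prod_j(x-\rho_j)$ belongs to the
ideal $(p,q)$ of $\Z[x]$.
\end{lemma}
\begin{proof}
By induction, the leading minors $\Delta_j$ of $2H$ satisfy
$\Delta_j=c_j\Delta_{j-1}+b_0\cdots b_{j-1}$. Hence
\[
\det(2H)=\sum_{j=0}^db_0\cdots b_{j-1}\,c_{j+1}\cdots c_d.
\]
For $\eps=-$ this is $M$ times a power of two. For $\eps=+$ it equals
$c_1\cdots c_d\,(1+M+2M(d-2)+KM)$, which is $1+\kappa M$ times a power of two.
By~\eqref{eq:M}, the odd part $\nu$ of $|p(0)|$ factors as $\nu'\nu''$ with
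$\nu',\nu''\lesssim J^{3/4}$.

Let $\Omega=\prod_{j=1}^{d-1}\frac14b_jc_j$, which is a power of two. The
recurrence~\eqref{eq:rec} gives
$\frac14b_jc_j\,(p_j,p_{j-1})\subset(p_{j+1},p_j)$, so $\Omega\in(p,p_{d-1})$.
Also $xp_{d-1}=p+\frac{J}{2K^2}q\in(p,q)$. Thus $(p,q)$ contains $\Omega x$, and
hence $\Omega p(0)$. Both $\Omega$ and $|p(0)|$ are at most
$J^{2d}\le2^{2d^2}$. With $E=4d^2$ we conclude that
\[
2^E\,(x,\nu)\subset(p,q).
\]
A product of $d$ factors $x-\rho_j$ is congruent to $x^d$, and so to $p$, modulo
$2$. Hence the product of the last $dE$ factors lies in
$(p,2)^E\subset(p,2^E)$. The product of the first two lies in $(x,\nu)$. The
whole product therefore lies in $(p,q)$.
\end{proof}

\subsection{The frame graph}
We replace the middle vertex of the block by $K$ copies. Half of them are used
to adjust the even spectrum and half to adjust the odd spectrum. Each half is
specified by the following data.

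\begin{definition}[admissible pairs]\label{def:adm}
A symmetric integer $n_0\times n_0$ matrix $T$ and a vector $y\in\Z^{n_0}$ form
an \emph{admissible pair} if
\[
|y_\alpha|\le J^{7/8},\qquad
|T_{\alpha\beta}|\le J^{7/8}\quad(\alpha\ne\beta),\qquad
\frac{J}{50d^2}\le T_{\alpha\alpha}\le\frac{5J}2.
\]
Let $Z\subset\R^{n_0}$ be the span of $y,Ty,T^2y,\dots$. The \emph{polynomials of
the pair} are the characteristic polynomial $R$ of $T|_Z$ and the polynomial $Q$
defined by $Q/R=\ip y{(x-T)^{-1}y}$.
\end{definition}

Let $(T_+,y_+)$ and $(T_-,y_-)$ be admissible pairs. Write
$\R^K=(\R^{n_0})^4$ and put
\[
\iota_+\xi=(\xi,-\xi,0,0),\qquad\iota_-\xi=(0,0,\xi,-\xi),\qquad
Y_\eps=\iota_\eps y_\eps.
\]
Define two integer vectors and a symmetric integer matrix by
\begin{align*}
\mu&=t\1+KY_++KY_-,\qquad\qquad \mu'=t\1+KY_+-KY_-,\\
S&=3tI-\frac tK\1\1^\top+2\bigl(Y_+\1^\top+\1Y_+^\top\bigr)
+\sum_{\eps=\pm}\iota_\eps\bigl(T_\eps-\tfrac32tI\bigr)\iota_\eps^\top.
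\end{align*}
The entries of $\mu$ sum to $J$, and so do those of $\mu'$. These are our two
partitions. From $\iota_\eps^\top\iota_\eps=2I$, $\iota_+^\top\iota_-=0$ and
$\iota_\eps^\top\1=0$ we obtain
\begin{equation}\label{eq:S}
S\1=\mu+\mu'=2t\1+2KY_+,\qquad
S\iota_+\xi=2\iota_+T_+\xi+4\ip{y_+}\xi\1,\qquad
S\iota_-\xi=2\iota_-T_-\xi.
\end{equation}

\begin{definition}[frame graph]\label{def:frame}
Take cells $V_0,\dots,V_{d-1}$, cells $V_0',\dots,V_{d-1}'$ and middle cells
$X_1,\dots,X_K$. Here $V_0=\{u\}$, $V_0'=\{v\}$ and $|V_1|=|V_1'|=M$, and all
other cells have $2M$ elements. For $0\le j\le d-2$ and $w\ne w'$ put
\begin{gather*}
m(V_j,V_{j+1})=m(V_j',V_{j+1}')=b_j,\qquad
m(V_{j+1},V_j)=m(V_{j+1}',V_j')=c_{j+1},\\
m(V_{d-1},X_w)=m(X_w,V_{d-1})=\mu_w,\qquad
m(V_{d-1}',X_w)=m(X_w,V_{d-1}')=\mu'_w,\\
m(X_w,X_{w'})=-S_{ww'}.
\end{gather*}
All other values of $m$ are zero. The \emph{frame graph} is the $M$-regular graph
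that Lemma~\ref{lem:cells} builds from these data.
\end{definition}

\begin{lemma}[order and distance in the frame graph]\label{lem:order}
The frame graph is well defined and connected. It has $2(1+\kappa M)$ vertices,
and $u$ and $v$ are at distance $2d$.
\end{lemma}
\begin{proof}
We have $\mu_w,\mu'_w\ge t-KJ^{7/8}>0$. The diagonal of $T_\eps-\frac32tI$ is
positive, and off the diagonal of $S$ it appears only with a minus sign. Hence
\[
S_{ww'}\le-J/K^2+5J^{7/8}<0\qquad(w\ne w').
\]
So all values of $m$ are non-negative integers. By~\eqref{eq:S},
\[
m(X_w)=S_{ww}\le\tfrac52J+\tfrac32t+4J^{7/8}<M.
\]
Further, $m(V_0)=M$, $m(V_1)=2J+1$ and $m(V_j)=2J$ for $j\ge2$, and the same
holds for the primed cells. The number $M-m(V_1)$ is even because $M$ is odd. The
hypotheses of Lemma~\ref{lem:cells} now follow from the sizes of the cells.

The number of vertices is $2(1+M+2M(d-2))+2MK=2(1+\kappa M)$. In the sequence
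\[
V_0,\ \dots,\ V_{d-1},\ \textstyle\bigcup_wX_w,\ V_{d-1}',\ \dots,\ V_0'
\]
edges join only equal or consecutive sets, and every vertex outside $V_0$ has a
neighbour in the preceding set. This gives connectedness and the distance.
\end{proof}

\begin{proposition}[spectrum seen from the end vertices]\label{prp:spec}
Let $R_\eps,Q_\eps$ be the polynomials of $(T_\eps,y_\eps)$. Then
$\delta_u+\eps\delta_v$ is a sum of eigenfunctions of $\frac12L$ whose
eigenvalues are roots of
\[
p_\eps R_\eps-q_\eps Q_\eps
\]
or, in the case $\eps=+$, are equal to $0$.
\end{proposition}
\begin{proof}
Fix $\eps$ and omit it from the notation. Let $\mathcal E$ be the space of
functions $f$, constant on cells, with value $f_j$ on $V_j$, value $\eps f_j$ on
$V_j'$, and vector of values $f_X=f_d\1+\iota\xi$ on the middle cells. Here
$\xi\in Z$, and we require $f_d=0$ if $\eps=-$. This space contains
$\delta_u+\eps\delta_v$. Put
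\[
g=(f_j-f_{j-1})_{j=1}^d,\qquad \hat g=g+\tfrac2t\ip y\xi\,e_d.
\]
We have $\ip\mu{f_X}=Jf_d+2K\ip y\xi$ and $\ip{\mu'}{f_X}=\eps\ip\mu{f_X}$. So the
value of $Lf$ on $V_{d-1}$ is $c_{d-1}g_{d-1}-J\hat g_d$, and its value on
$V'_{d-1}$ is $\eps$ times this. By~\eqref{eq:S}, its values on the middle cells
are
\[
Sf_X-f_{d-1}(\mu+\eps\mu')=c_d\hat g_d\1+\iota\,(2T\xi+2Kg_d\,y).
\]
Thus $Lf\in\mathcal E$. Its coordinates are $c_j\hat g_j-b_j\hat g_{j+1}$ for
$0\le j\le d$, and $2T\xi+2Kg_d\,y$. Taking differences, we see that
$f\mapsto(g,\xi)$ intertwines $\frac12L$ with the operator
\[
\begin{pmatrix}H&\frac2tHe_d\,y^\top\\[2pt] Ky\,e_d^\top&T\end{pmatrix}
\qquad\text{on }\R^d\oplus Z.
\]
By the Schur complement formula and~\eqref{eq:qp}, this operator has the
characteristic polynomial
\[
pR\,\Bigl(1-\frac qp\,\frac QR\Bigr)=pR-qQ.
\]
The map $f\mapsto(g,\xi)$ is injective if $\eps=-$, and its kernel consists of
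the constants if $\eps=+$. Since $L$ is symmetric, it is diagonalisable on
$\mathcal E$, and the claim follows.
\end{proof}

\section{Frames with prescribed spectrum}\label{sec:main}

We proceed in two steps. First we find polynomials $R$ and $Q$ for which $pR-qQ$
has suitable roots. Then we find an admissible pair with these polynomials. Put
\[
N=4d^3+d+2,\qquad \Gamma=\frac J{500d^5},\qquad r=J^{3/2}.
\]

\subsection{Prescribing the eigenvalues}\label{subsec:poles}

\begin{proposition}[polynomials with prescribed roots]\label{prp:poles}
For each sign $\eps$ there are $R,Q\in\Z[x]$, with $R$ monic of degree $N$, such
that the following hold.
\begin{enumerate}
\item All roots of $p_\eps R-q_\eps Q$ lie in $4\Z$ if $\eps=+$, and in $2+4\Z$
if $\eps=-$.
\item We have $Q/R=\sum_{k=1}^Nr_k/(x-\tau_k)$, where
\[
\frac r2\le r_k\le2r,\qquad \frac J{40d^2}\le\tau_k\le2J,\qquad
|\tau_k-\tau_l|\ge2\Gamma\quad(k\ne l).
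\]
\end{enumerate}
\end{proposition}
\begin{proof}
Call an integer \emph{allowed} if it lies in the residue class required in~(1).

\step{Choice of the roots.}
For $1\le i\le d$ choose allowed integers $\lambda_i^\pm$ within distance $2$ of
$\theta_i\pm\sqrt{rh_i}$. By Lemma~\ref{lem:block},
\begin{equation}\label{eq:split}
J^{1/4}\lesssim\sqrt{rh_i}\lesssim J^{3/4}.
\end{equation}
Next divide $[\theta_1,\theta_2]$ into $N-d+1$ equal parts. Within distance
$\tO(J^{3/4})$ of the $j$-th division point choose an allowed integer $\rho_j$,
for $1\le j\le N-d$. Since the numbers $\nu',\nu''$ of Lemma~\ref{lem:ideal} are
odd, we can arrange that $\nu'\mid\rho_1$ and $\nu''\mid\rho_2$. The $N$ numbers
$\theta_i$ and $\rho_j$, which we call \emph{centres}, are at least $4\Gamma$
apart. Put
\[
P_0=\prod_{i=1}^d(x-\lambda_i^+)(x-\lambda_i^-),\qquad
P_1=\prod_{j=1}^{N-d}(x-\rho_j).
\]

\step{An integer solution.}
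By Lemma~\ref{lem:ideal} there are $R,Q\in\Z[x]$ with
\begin{equation}\label{eq:bezout}
pR-qQ=P_0P_1.
\end{equation}
This equation implies~(1). It is preserved by
$(R,Q)\mapsto(R+qU,\,Q+pU)$ for any $U\in\Z[x]$. As $p$ is monic, we may assume
$\deg Q<N$. Then there is a partial fraction expansion
\[
A:=\frac Q{pP_1}=\sum_i\frac{A_i}{x-\theta_i}+\sum_j\frac{A'_j}{x-\rho_j}
\]
with real coefficients. The choice $U=\pm P_1/(x-\rho_j)$ changes $A_j'$ by
$\pm1$, leaves the other coefficients alone, and keeps $\deg Q<N$. So we may
assume $|A_j'-r|\le1$ for all $j$. Since $\deg(qQ)<d+N$,
equation~\eqref{eq:bezout} shows that $R$ is monic of degree $N$.

The coefficients $A_i$ are determined by~\eqref{eq:bezout}. Using
$q(\theta_i)=h_ip'(\theta_i)$, we find
\[
A_i=-\frac{P_0(\theta_i)}{h_i\,p'(\theta_i)^2}
=\frac{(\lambda_i^+-\theta_i)(\theta_i-\lambda_i^-)}{h_i}
\prod_{l\ne i}\frac{(\theta_i-\lambda_l^+)(\theta_i-\lambda_l^-)}
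{(\theta_i-\theta_l)^2}.
\]
By~\eqref{eq:split} and the separation of the $\theta_i$, this equals
$r(1+\tO(J^{-1/4}))$. Thus all $N$ residues of $A$ are $r+\tO(J^{5/4})$.

\step{Poles and residues of $Q/R$.}
By~\eqref{eq:bezout},
\[
B:=\frac R{pP_1}=\frac{P_0}{p^2}+\frac qp\,A.
\]
On the complex circle of radius $\Gamma$ about any centre we have
\[
P_0/p^2=1+\tO(J^{-1/4}),\qquad q/p=\tO(J^{-1}),\qquad A=\tO(J^{1/2}).
\]
Hence $B=1+\tO(J^{-1/4})$ on these circles. By Rouch\'e's theorem $R$, like
$pP_1$, has exactly one zero inside each of them. This zero $\tau_k$ is real,
because $R$ is real and the disc is symmetric about the real axis. We have found
all $N$ zeros of $R$, and they satisfy the bounds in~(2).

Finally $Q/R=A/B=A+\tO(J^{1/4})$ on each circle. Integrating over the circle,
whose radius is less than $J$, gives $r_k=r+\tO(J^{5/4})$. So
$r/2\le r_k\le2r$.
\end{proof}

\subsection{Realisation by integer matrices}
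The coefficients of $R$ and $Q$ can be exponentially large, whereas the entries
of $T$ must be of polynomial size. We store the large numbers in an invariant
subspace of $T$, using one coordinate for each binary digit.

\begin{proposition}[admissible pairs with given polynomials]\label{prp:real}
Let $R,Q\in\Z[x]$, with $R$ monic of degree $N$, satisfy
Proposition~\ref{prp:poles}\,(2). Then $R$ and $Q$ are the polynomials of an
admissible pair.
\end{proposition}
\begin{proof}
Let $\Theta=\operatorname{diag}(\tau_1,\dots,\tau_N)$ and
$\omega=(\sqrt{r_k})_k\in\R^N$, so that $\ip\omega{(x-\Theta)^{-1}\omega}=Q/R$.
The vectors $\omega,\Theta\omega,\dots,\Theta^{N-1}\omega$ are a basis of a
lattice $\Lambda\subset\R^N$. Since $R(\Theta)=0$, we have
$\Theta\Lambda\subset\Lambda$. The numbers $\ip\omega{\Theta^j\omega}$ are the
coefficients of $Q/R$ at infinity, so they are integers. Hence all inner products
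in $\Lambda$ are integers. Let $\Lambda^*$ be the dual lattice.

\step{A nearly orthogonal basis.}
Let $\pi_0=\omega,\pi_1,\dots,\pi_{N-1}$ be the unnormalised Gram--Schmidt
vectors of this basis, and put $\beta_j=\|\pi_j\|$. Then
$J^{3/4}\le\beta_0\le2J$. We claim that
\begin{equation}\label{eq:beta}
\frac\Gamma{2\sqrt N}\le\frac{\beta_j}{\beta_{j-1}}\le2J\qquad(1\le j\le N-1).
\end{equation}
Let $\Pi$ be the orthogonal projection onto the span of $\pi_0,\dots,\pi_{j-1}$.
The operator $(I-\Pi)\Theta\Pi$ kills $\pi_0,\dots,\pi_{j-2}$ and maps
$\pi_{j-1}$ to $\pi_j$. Its norm is therefore $\beta_j/\beta_{j-1}$, which gives
the upper bound.

On the range of $\Pi$, the operator $\Pi\Theta\Pi$ has $j<N$ eigenvalues. So some
$\tau_k$ has distance at least $\Gamma$ from all of them. For the unit vector
$e_k$ this gives
\[
\Gamma\|\Pi e_k\|\le\|(\Pi\Theta\Pi-\tau_k)\Pi e_k\|
=\|\Pi\Theta(I-\Pi)e_k\|\le\beta_j/\beta_{j-1}.
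\]
Since $\|\Pi e_k\|\ge\sqrt{r_k}/\|\omega\|\ge1/(2\sqrt N)$, the lower bound
follows.

Subtracting integer multiples of earlier basis vectors, we get a basis
$a_0,\dots,a_{N-1}$ of $\Lambda$ with $a_j=\pi_j+\sum_{i<j}\gamma_{ij}\pi_i$ and
$|\gamma_{ij}|\le\frac12$. By~\eqref{eq:beta}, the matrix with columns
$a_j/\beta_j$ is within $\tO(J^{-1})$ of an orthogonal matrix. So this basis and
its dual basis $(a_j^*)$ of $\Lambda^*$ satisfy
\begin{equation}\label{eq:basis}
\|a_j\|\le2\beta_j,\qquad\|a_j^*\|\le2/\beta_j\le2J^{-3/4}.
\end{equation}
Let $\ell_j$ be the largest integer with $2^{\ell_j}\le J^{-1/4}\beta_j$. Then
$0\le\ell_j\le N\log_2(2J)\le10d^4$. We call the vectors $2^\ell a_j^*$ with
$0\le\ell\le\ell_j$ \emph{digits}. Each digit has norm at most $2J^{-1/4}$.

\step{An exact resolution of the identity.}
We construct $\phi_1,\dots,\phi_{n_0}\in\Lambda^*$ with
\begin{equation}\label{eq:star}
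\sum_\alpha\phi_\alpha\phi_\alpha^\top=I.
\end{equation}
Begin with a list containing one copy of each digit. These copies will never be
changed. For each $i\le j$ and each $0\le\ell\le\ell_i+\ell_j$, append a
\emph{spare pair} of digits $(2^{\ell'}a_i^*,\,2^{\ell''}a_j^*)$ with
$\ell'+\ell''=\ell$. The list now has $O(d^{10})$ members. The sum $F$ of
$\phi\phi^\top$ over the list satisfies $\|F\|\lesssim J^{-1/2}$.

Append $N$ \emph{main vectors}, obtained from the vectors $(I-F)^{1/2}e_k$ by
rounding their coordinates in the basis $(a_j^*)$ to integers.
By~\eqref{eq:basis}, rounding moves each vector by $\tO(J^{-3/4})$. So the $k$-th
main vector is $e_k+\tO(J^{-1/2})$, and the defect $G=I-\sum\phi\phi^\top$ of the
extended list has norm $\tO(J^{-3/4})$. Write
\[
G=\sum_{i,j}G_{ij}\,a_i^*(a_j^*)^\top,\qquad G_{ij}=\ip{a_i}{Ga_j}.
\]
The $G_{ij}$ are integers, because $\ip{a_i}{a_j}$ and all $\ip{a_i}\phi$ are. We
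have $G_{ij}\lesssim J^{-3/4}\beta_i\beta_j$, while
$2^{\ell_i+\ell_j}>\frac14J^{-1/2}\beta_i\beta_j$. Hence
$|G_{ij}|<2^{\ell_i+\ell_j}$.

Replacing a spare pair $(\phi,\phi')$ by $(\phi\pm\phi',0)$ adds
\[
\pm2^\ell\bigl(a_i^*(a_j^*)^\top+a_j^*(a_i^*)^\top\bigr)
\]
to the sum. For $i<j$ we remove $G_{ij}$ in this way, following the binary
expansion of $|G_{ij}|$. For $i=j$ we first append one more copy of $a_i^*$ if
$G_{ii}$ is odd, and then follow the binary expansion of half the remaining
defect. Now~\eqref{eq:star} holds. The list has $O(d^{10})$ members, which is less
than $n_0$, and we pad it with zero vectors. Every member other than a main
vector has norm at most $4J^{-1/4}$.

\step{A real solution.}
Let $X$ be the $n_0\times N$ matrix with rows $\phi_\alpha^\top$. Then
$X^\top X=I$ and $X\Lambda\subset\Z^{n_0}$. Put
\[
y=X\omega,\qquad T^*=JI+X(\Theta-JI)X^\top.
\]
The vector $y$ is integral and $\|y\|=\|\omega\|\lesssim J^{3/4}$. The matrix
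$T^*$ is symmetric and satisfies $T^*X=X\Theta$. Its entries are
$J\delta_{\alpha\beta}+\ip{\phi_\alpha}{(\Theta-JI)\phi_\beta}$. So its
off-diagonal entries are $\tO(J^{3/4})$, and each diagonal entry is within
$\tO(J^{3/4})$ of $J$ or of some $\tau_k$.

\step{An integer solution.}
Let $\widehat X$ be the integer matrix with columns $Xa_j$. Its rows are the
coordinates of the $\phi_\alpha$ in the basis $(a_j^*)$, so they include all $N$
unit vectors. The matrix $T^*\widehat X$ is integral, because
$\Theta\Lambda\subset\Lambda$.

The kernel of $\widehat X^\top$ is the space of linear relations among the
$\phi_\alpha$, and it has dimension $n_0-N$. We give a basis of small integer
relations. Each unchanged digit $2^\ell a_j^*$ with $\ell\ge1$ is twice the
preceding one. Any member $\phi$ of the list other than the unchanged digits has
norm at most $1$, by~\eqref{eq:star}. Its $j$-th coordinate therefore satisfies
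\[
|\ip\phi{a_j}|\le2\beta_j<4J^{1/4}2^{\ell_j}.
\]
Dividing by $2^{\ell_j}$ and expanding the remainder in binary, we write $\phi$ as
an integer combination of the unchanged digits with coefficients of modulus at
most $4J^{1/4}$. Altogether we have $n_0-N$ relations in triangular form, so they
are a basis of the kernel.

Lemma~\ref{lem:round} now gives a symmetric integer matrix $T$ with
$TX=X\Theta$, whose entries are within $8n_0^2J^{1/2}$ of those of $T^*$. The pair
$(T,y)$ is admissible. The cyclic subspace of $y$ is $X\R^N$, and the isometry $X$
carries $(\Theta,\omega)$ to $(T|_{X\R^N},y)$. So the polynomials of the pair are
$R$ and $Q$.
\end{proof}

\subsection{The main theorem}

\begin{theorem}[main theorem]\label{thm:main}
There is an absolute constant $C$ with the following property. For every integer
$D\ge2$ there is a connected regular simple graph with at most $D^C$ vertices that
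has Laplacian perfect state transfer between two vertices at distance $D$.
\end{theorem}
\begin{proof}
Let first $D=2d$ with $d$ large. For each sign $\eps$, take $R_\eps,Q_\eps$ from
Proposition~\ref{prp:poles}, and an admissible pair with these polynomials from
Proposition~\ref{prp:real}. Let $\mathcal G_d$ be the resulting frame graph. By
Lemma~\ref{lem:order} it is connected and regular, it has
$2(1+\kappa M)\le d^{C_0+12}$ vertices, and $u$ and $v$ are at distance $2d$.

By Proposition~\ref{prp:spec}, the function $\delta_u+\delta_v$ is a sum of
eigenfunctions of $L$ with eigenvalues in $8\Z$, and $\delta_u-\delta_v$ is a sum
of eigenfunctions with eigenvalues in $4+8\Z$. Proposition~\ref{prp:pst}\,(1)
gives perfect state transfer at time $\pi/4$.

For odd $D$ we use the complement, as in~\cite{A+16}, and the Cartesian product,
as in~\cite{CDEL04}. Fix one large even $d_0$. Its parameters satisfy
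$\kappa\equiv1$ and $M\equiv-1\pmod4$, so the order $n$ of $\mathcal G_{d_0}$ is
divisible by $8$. The complement $\mathcal C$ of $\mathcal G_{d_0}$ is regular. It
is connected because $\mathcal G_{d_0}$ has diameter at least $3$. Its Laplacian
is $(nI-\1\1^\top)-L$, and the two terms commute. Since
\[
\e^{\im\pi(nI-\1\1^\top)/4}=I\qquad\text{and}\qquad
\e^{-\im\pi L/4}\delta_u=\delta_v,
\]
the graph $\mathcal C$ has perfect state transfer at time $\pi/4$ between the
adjacent vertices $u$ and $v$. The evolution on a Cartesian product is the tensor
product of the evolutions on the factors, and distances add. So the product of
$\mathcal G_d$ with the fixed graph $\mathcal C$ serves for $D=2d+1$.

For the finitely many remaining $D$, take the hypercube and enlarge $C$.
\end{proof}

\begin{corollary}[other operators]
The graphs of Theorem~\ref{thm:main} have perfect state transfer between the same
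vertices for the signless Laplacian, the standard (normalised) Laplacian and the
adjacency matrix.
\end{corollary}
\begin{proof}
On a $k$-regular graph these operators are $2kI-L$, $L/k$ and $kI-L$. Since $L$ is
real, transfer under $\e^{\im sL}$ implies transfer under $\e^{-\im sL}$.
\end{proof}

\section{A lower bound on the size}\label{sec:lower}

We complement the construction by showing that the number of edges must grow with
exponent at least $5$. For earlier lower bounds see~\cite{Cou19}
and~\cite[Theorem~4.3]{OH26}. The proof uses Davies' method of exponential
weights~\cite{Dav93}.

\begin{theorem}[lower bound]\label{thm:lower}
Let a connected graph with $n$ vertices and $m$ edges have Laplacian perfect
state transfer between vertices at distance $D\ge2$. Then
\[
n\ge\frac{D^3}{(12\log D)^2}\qquad\text{and}\qquad
m\ge\frac{D^5}{(18\log D)^4}.
\]
\end{theorem}
\begin{proof}
Call the two vertices $u$ and $v$. By Proposition~\ref{prp:pst}\,(2), the
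non-zero eigenvalues in the support of $u$ are at least $1$. With $s=\log2n$ we
get
\begin{equation}\label{eq:heat}
\ip{\delta_v}{\e^{-sL}\delta_u}\ge\frac1n-\e^{-s}=\frac1{2n}.
\end{equation}
Let $U_j$ be the set of vertices at distance $j$ from $u$. For $1\le j\le D$ let
$B_j$ be the adjacency block between $U_{j-1}$ and $U_j$, and put
$\sigma_j=\|B_j\|^{-1/2}\le1$. Let $\varphi$ be the function that equals
$\sigma_1+\dots+\sigma_{\min(j,D)}$ on $U_j$.

The symmetric part of $\e^{\varphi}L\e^{-\varphi}$ is
$L-\sum_j(\cosh\sigma_j-1)A_j$, where $A_j$ is the adjacency matrix of the edges
between $U_{j-1}$ and $U_j$. We have $\cosh\sigma_j-1\le\sigma_j^2$ and
\[
\ip f{A_jf}\le\|B_j\|\bigl(\|f|_{U_{j-1}}\|^2+\|f|_{U_j}\|^2\bigr).
\]
So this symmetric part is at least $-2I$, and
$\|\e^{\varphi}\e^{-sL}\e^{-\varphi}\|\le\e^{2s}$. Comparing the $(v,u)$ entry
with~\eqref{eq:heat} gives
\[
\sum_{j=1}^D\|B_j\|^{-1/2}\le3\log2n.
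\]
On the other hand, $\|B_j\|\le\frac12(|U_{j-1}|+|U_j|)$, and $\|B_j\|^2$ is at
most the number of edges between these two sets. Thus $\sum_j\|B_j\|\le n$ and
$\sum_j\|B_j\|^2\le m$. By Jensen's inequality,
\[
n\ge\frac{D^3}{(3\log2n)^2}\qquad\text{and}\qquad
m\ge\frac{D^5}{(3\log2n)^4}.
\]
If $n\le D^3$, then $\log2n\le4\log D$. If $m<D^5$, then $n\le D^5$ and
$\log2n\le6\log D$. In the remaining cases the respective bound is trivial.
\end{proof}

\section{Conclusions}\label{sec:concl}

The hypercube reduces to a weighted path through its partition by distance from a
vertex. In the frame graph this partition is not almost equitable, because the
entries of $\mu$ are not all equal. The end vertices see many more eigenvalues
than their distance requires. The additional eigenvalues $\rho_j$ supply the
divisibility needed in Lemma~\ref{lem:ideal}. Theorem~\ref{thm:main} shows that an
exponential lower bound such as~\cite[Theorem~4.9]{OH26} does not extend to
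Laplacian perfect state transfer in general.

In~\cite{FLP22} the symmetric and the Dirichlet functions of a frame stay
decoupled, and the spectrum is independent of the partition. Here unequal
partitions couple them through an operator of rank one in each parity. The effect
of the frame is then described by the single rational function $Q/R$, which we are
able to prescribe.

The least number of edges needed for Laplacian perfect state transfer at distance
$D$ thus lies between $D^{5-o(1)}$ and $D^{O(1)}$. We made no attempt to optimise
$C$. The exponent $5$ is attained for peak state transfer in~\cite{OH26}, and we do
not know whether it can be attained for perfect state transfer.

\appendix
\section{Rounding symmetric matrices}\label{app}

\begin{lemma}[rounding under linear constraints]\label{lem:round}
Let $\widehat X$ be an integer $n\times N$ matrix whose rows include all $N$ unit
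vectors. Suppose that $\ker\widehat X^\top$ has a basis of integer vectors with
entries of modulus at most $b$. Let $T^*$ be a real symmetric matrix such that
$T^*\widehat X$ is integral. Then there is a symmetric integer matrix $T$ with
$T\widehat X=T^*\widehat X$ and
$|T_{\alpha\beta}-T^*_{\alpha\beta}|\le\frac12n^2b^2$ for all $\alpha,\beta$.
\end{lemma}
\begin{proof}
Put $Y=T^*\widehat X$. Let $W$ be a $0/1$ matrix that selects rows so that
$W\widehat X=I$. The matrix $Y^\top\widehat X$ is symmetric. Hence
\[
T^0=YW+W^\top Y^\top-W^\top(Y^\top\widehat X)W
\]
is a symmetric integer matrix, and $T^0\widehat X=Y$. The symmetric matrix
$T^*-T^0$ has its range in $\ker\widehat X^\top$. So it equals $V\Sigma V^\top$,
where the columns of $V$ are the given basis and $\Sigma$ is real symmetric. Round
the entries of $\Sigma$ to nearest integers, symmetrically, to get $\Sigma'$. Then
$T=T^0+V\Sigma'V^\top$ has the required properties.
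\end{proof}

\end{document}
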